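\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\SDet}{\operatorname{SDet}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\STr}{\operatorname{STr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rU}{{\rm U}}
\newcommand{\rO}{{\rm O}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Osp}{{\rm Osp}}
\newcommand{\B}{{\rm B}}
\newcommand{\F}{{\rm F}}
\newcommand{\cZ}{{\cal Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}

\title{Color-Flavor Transformation without Massive Modes:\\
Circular Ensembles on Coset Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The color-flavor transformation turns an average over a classical compact group into an integral over the $\sigma$-model space of the same symmetry class. The other seven circular ensembles, which include Dyson's orthogonal and symplectic ones, live on coset spaces. For these the known procedure doubles the flavors and reaches the $\sigma$-model space only by a saddle-point approximation. We prove a direct and exact transformation for all seven. With equal numbers of bosonic and fermionic flavors it holds for every matrix size and every value of the chiral index, and the flavor integral converges absolutely. It yields exact $\sigma$ models for ratios of spectral determinants, and for time-reversal invariant networks with any number of channels per node.
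\end{abstract}

\section{Introduction}

Disordered and chaotic quantum systems fall into ten symmetry classes \cite{az}. Each class has its nonlinear $\sigma$ model \cite{wegner,efetov}, whose target is one of ten Riemannian symmetric superspaces \cite{sup}. If the randomness resides in a scattering matrix or a time-evolution operator, the basic ensembles are the circular ones. Three of them live on the groups $\rU(N)$, $\rO(N)$ and $\Sp(N)$. The other seven live on coset spaces and describe the systems with time-reversal or chiral symmetry. Among these are the Circular Orthogonal and Symplectic Ensembles (COE and CSE).

For the groups there is an exact route to the $\sigma$ model. It is Zirnbauer's generalized Hubbard-Stratonovich transformation \cite{z96}, now called the color-flavor transformation. It has been extended to $\rO(N)$ and ${\rm SU}(N)$ \cite{z98,wk,sw}, and in its bosonic form to smaller $N$ \cite{fk}. The review \cite{z21} establishes the supersymmetric form for the three groups when $N$ exceeds a threshold set by the bosonic flavors. It also shows that the standard formula fails for $\rU(1)$.

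Coset spaces have so far been treated by lifting the average to the group \cite{z96,z98}. For the COE one writes $S=UU^{\rm T}$ and applies the unitary transformation with doubled flavors. The resulting integral has unitary symmetry and twice as many variables as Efetov's orthogonal $\sigma$ model. The surplus variables are massive, and they are removed by a saddle-point approximation as $N\to\infty$. The main advantage of the method is thereby lost, and network models with a few channels per node are left without a controlled reduction.

In the present paper we show that the massive modes can be avoided altogether. For each of the seven coset ensembles we prove an identity that leads directly to the superspace of its own class. The result is Eq.~(\ref{main}), and its COE case is Eq.~(\ref{coe}). To our knowledge these identities are new.

Some special cases and consequences were known in other forms. For purely bosonic sources, the chiral cases are matrix beta integrals \cite{herz}, and the COE case is equivalent to Matsumoto's result that the Weingarten function of the COE is that of $\rO(N+1)$ \cite{mats}. Dualities and Jack polynomial formulas are available for characteristic polynomials \cite{matsratio,forrester}. Scattering observables with finitely many channels have $\sigma$-model representations obtained from Gaussian Hamiltonians of infinite size \cite{vwz,iwz}, and such Hamiltonians reproduce the circular ensembles \cite{brouwer}. That route again uses a saddle point. Our proof draws on Howe's description of the invariants of maximal compact subgroups in dual pairs \cite{howe}. Its uniqueness step is an elementary supersymmetric analog of the multiplicity-one theorems for invariant distributions of Kudla and Rallis and of Zhu \cite{krz}.

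Section~\ref{sec:coe} presents the transformation for the COE, and Sec.~\ref{sec:all} states it for all seven ensembles. Spectral determinants and networks are treated in Sec.~\ref{sec:det}, and Sec.~\ref{sec:sum} is a summary. The proof is in the Appendix.

\section{Circular Orthogonal Ensemble (type $A$I)}
\label{sec:coe}

The COE consists of the symmetric unitary $N\times N$ matrices $S$ with their invariant probability measure $dS$. We couple $S$ to sources with values in a flavor superspace $F$ that has $n_\B$ bosonic and $n_\F$ fermionic dimensions. A vector of $F$ is a column $\psi=(\phi,\chi)$ with commuting $\phi$ and anticommuting $\chi$. We equip $F$ with the bilinear form
\begin{equation}
\la\psi,\psi'\ra=\phi^{\rm T}\tau_\B\phi'+\chi^{\rm T}\tau_\F\chi',
\qquad \tau_\B^{\rm T}=\epsilon\tau_\B,\quad \tau_\F^{\rm T}=-\epsilon\tau_\F ,
\label{form}
\end{equation}
where $\tau_\B$ and $\tau_\F$ are real orthogonal matrices. For the COE, $\epsilon=+1$. The transpose $A^\sharp$ of a supermatrix is defined by $\la A^\sharp\psi,\psi'\ra=\la\psi,A\psi'\ra$. It reverses products and preserves the supertrace.

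Let $F=F_+\oplus F_-$ be an orthogonal splitting into retarded and advanced coordinate subspaces, and let $\Lambda=\pm1$ on $F_\pm$. We write $n_{\B\pm},n_{\F\pm}$ for the dimensions of $F_\pm$, and put
\[
d=n_\B-n_\F,\qquad d_\pm=n_{\B\pm}-n_{\F\pm}.
\]
The supersymmetric case is $d_+=d_-=0$. Repeated indices are summed.

\subsection{Generalized Hubbard-Stratonovich transformation}

For sources $\psi^i_\pm\in F_\pm$ with color index $i=1,\dots,N$, the transformation reads
\begin{equation}
\int dS\,\exp\Big(\half S^{ij}\la\psi_+^i,\psi_+^j\ra+\half\bar S^{ij}\la\psi_-^i,\psi_-^j\ra\Big)
=\int D\mu_N(Z)\,\exp\la\psi_+^i,Z\psi_-^i\ra .
\label{coe}
\end{equation}
It holds whenever $N\ge\max(d,d_+,d_-)$, and hence for every $N\ge1$ in the supersymmetric case. The integration variable obeys $Z^\sharp=Z=-\Lambda Z\Lambda$. In retarded-advanced blocks,
\[
Z=\begin{pmatrix}0&z\\ \tilde z&0\end{pmatrix},\qquad \tilde z=z^\sharp .
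\]
With $D(Z)$ the flat Berezin measure on the independent entries, the normalized measure is
\begin{equation}
D\mu_N(Z)={\rm const}\times D(Z)\,\SDet(1-Z^2)^{(N-d)/4}.
\label{coeflat}
\end{equation}
The domain of integration is
\begin{equation}
Z_{\B\B}=Z_{\B\B}^\dagger,\qquad Z_{\B\B}^2<1,\qquad Z_{\F\F}=-Z_{\F\F}^\dagger .
\label{domain}
\end{equation}

\subsection{Definition of the integral}
\label{sec:def}

A Berezin integral over a domain with boundary depends on the coordinates in which it is taken \cite{berezin}, so we must specify them. We make a Schur complement substitution, of the kind used by Hua \cite{hua} for ordinary matrix integrals. In Boson-Fermion blocks it is
\begin{equation}
Z=\begin{pmatrix}T^{1/2}YT^{1/2}-\xi V\tilde\xi&\ \xi R\\ R\tilde\xi&\ V\end{pmatrix},
\qquad T=1-\xi\tilde\xi,\quad R=(1-V^2)^{1/2}.
\label{sub}
\end{equation}
The supermatrix $\left(\begin{smallmatrix}Y&\xi\\ \tilde\xi&V\end{smallmatrix}\right)$ obeys the same linear constraints as $Z$. Its diagonal blocks range over $Y=Y^\dagger$, $Y^2<1$ and $V=-V^\dagger$. The measure (\ref{coeflat}) then splits into three independent factors:
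\begin{equation}
D\mu_N={\rm const}\times dY\Det(1-Y^2)^{\frac{N-d}4}\;
dV\Det(1-V^2)^{-\frac{N+n_\F}4}\;
\partial_\xi\Det T_+^{b_+}\Det T_-^{b_-}.
\label{coeprod}
\end{equation}
Here $dY$ and $dV$ are Lebesgue measures, $\partial_\xi$ is the Berezin integral over the independent odd entries, $T_\pm$ are the blocks of $T$ in $F_\pm$, and
\begin{equation}
b_\pm=\half(N-d_\pm+n_{\F\mp}).
\label{bpm}
\end{equation}

We take (\ref{sub}) and (\ref{coeprod}) as the \emph{definition} of $D\mu_N$. If $N$ is large compared with the flavor numbers, the substitution produces no boundary terms. The definition then agrees with the flat integral (\ref{coeflat}), with $Z_{\F\F}$ integrated last. For small $N$ the choice of coordinates is part of the statement.

\subsection{Geometric meaning of $Z$}

Put $Q=(1+Z)\Lambda(1+Z)^{-1}$. Then $Q^2=1$, and $Q$ is symmetric for the form $\la\,\cdot\,,\Lambda\,\cdot\,\ra$. Thus $Z$ is a coordinate on
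\[
\Osp(F)/\Osp(F_+)\times\Osp(F_-),
\]
which is Efetov's space of orthogonal symmetry. Up to conventions, the constraint $\tilde z=z^\sharp$ is the large-$N$ saddle-point equation found in Sec.~III of \cite{z96}. In (\ref{coe}) it holds exactly, and no directions transverse to it are integrated over.

\section{Circular Ensembles on the Seven Coset Spaces}
\label{sec:all}

\subsection{Color and flavor}

Table~\ref{tab} assigns to each class a color group $K$ and two signs $\epsilon,\eta$. We use the convention $\Sp(N)\subset\rU(N)$ with $N$ even. The color space $C$ carries a $K$-invariant bilinear form, given by a real orthogonal matrix $\kappa=\epsilon\eta\,\kappa^{\rm T}$.
\begin{itemize}
\item For $K=\rO(N)$ or $\Sp(N)$, we take $C=\mathbb C^N$, and $\kappa$ is the identity or the symplectic unit.
\item For $K=\rU(N)$, we take $C=C_+\oplus C_-=\mathbb C^N\oplus\mathbb C^N$ with the action ${\rm diag}(k,\bar k)$, and $\kappa=\left(\begin{smallmatrix}0&1\\ \epsilon&0\end{smallmatrix}\right)$.
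\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{llcccll}
\hline
class&ensemble&$K$&$\epsilon$&$\eta$&superspace&condition\\
\hline
$A$I&$\rU(N)/\rO(N)$&$\rU(N)$&$+$&$+$&$BD{\rm I}|C{\rm II}$&$N\ge d,\,d_\pm$\\
$A$II&$\rU(N)/\Sp(N)$&$\rU(N)$&$-$&$+$&$C{\rm II}|BD{\rm I}$&$N\ge d,\,d_\pm$\\
$A$III&$\rU(N)/\rU(p)\times\rU(q)$&$\rU(N)$&$+$&$+$&$A|A$&$p,q\ge d/2$\\
$BD$I&$\rO(N)/\rO(p)\times\rO(q)$&$\rO(N)$&$+$&$+$&$A{\rm I}|A{\rm II}$&$p,q\ge d$\\
$C$II&$\Sp(N)/\Sp(p)\times\Sp(q)$&$\Sp(N)$&$-$&$+$&$A{\rm II}|A{\rm I}$&$p,q\ge d$\\
$D$III&$\rO(N)/\rU(N/2)$&$\rO(N)$&$-$&$-$&$C|BD$&$N>2d$\\
$C$I&$\Sp(N)/\rU(N/2)$&$\Sp(N)$&$+$&$-$&$BD|C$&$N\ge2d$\\
\hline
\end{tabular}
\caption{The seven coset ensembles. The superspaces are labeled as in \cite{sup}.}
\label{tab}
\end{table}

We realize each ensemble by Hermitian matrices $\Sigma$ on $C$ with
\[
\Sigma^2=1,\qquad \Sigma^\sharp:=\kappa^{-1}\Sigma^{\rm T}\kappa=\eta\Sigma .
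\]
In classes $A$I and $A$II we require $\Sigma=\left(\begin{smallmatrix}0&S^\dagger\\ S&0\end{smallmatrix}\right)$, so that $S=\epsilon S^{\rm T}$ is unitary. In class $A$III we require $\Sigma={\rm diag}(S,\bar S)$. In the other classes we write $\Sigma=S$. In the three chiral classes $A$III, $BD$I and $C$II, the signature $(p,q)$ of $S$ is fixed. Otherwise we set $p=q=N/2$. The chiral index is $\nu=p-q$. Each ensemble is a single $K$-orbit, and $d\Sigma$ denotes its invariant probability measure.

The flavor space $F$ carries the form (\ref{form}). On $C\otimes F$ we use the form $\la\psi,\psi'\ra=\kappa_{ij}\la\psi^i,\psi'^j\ra$, which satisfies $\la\psi',\psi\ra=\eta\la\psi,\psi'\ra$. The source $\psi$ lies in a subspace $W\subset C\otimes F$ with dual subspace $W'$. The variable $Z$ lies in a space $\cZ$ of even supermatrices on $F$ with $Z^\sharp=\eta Z$. These spaces are as follows.
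\begin{itemize}
\item For $K=\rO(N)$ or $\Sp(N)$, we have $W=W'=C\otimes F$, and $Z$ is not constrained further. All conditions involving $\Lambda$ below are void in these cases.
\item In classes $A$I and $A$II, the subspaces $F_\pm$ are orthogonal and $Z\Lambda=-\Lambda Z$. Here $W=(C_+\otimes F_+)\oplus(C_-\otimes F_-)$ and $W'=(C_+\otimes F_-)\oplus(C_-\otimes F_+)$.
\item In class $A$III, the subspaces $F_\pm$ are isotropic and $Z\Lambda=\Lambda Z$. Here $W=W'=(C_+\otimes F_+)\oplus(C_-\otimes F_-)$.
\end{itemize}
Three properties follow in every class. The form pairs $W$ with $W'$ nondegenerately. The operators $\Sigma$ and $Z$ commute, and each maps $W$ to $W'$ and $W'$ to $W$. The forms $\la\psi,Z\psi\ra$ with $Z\in\cZ$ are the color contractions of two sources, and so they exhaust the $K$-invariant quadratic forms, on $W$ as well as on $W'$.

\subsection{The transformation}

Define
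\[
\rho(d)=\frac d4,\quad\frac{d+1}2,\quad\frac{d-1}2
\qquad\text{for }K=\rU(N),\ \rO(N),\ \Sp(N),
\]
and put $\rho=\rho(d)$ and $\rho_\F=-\rho(-n_\F)$. The measure is the flat one on the domain (\ref{domain}) with the weight
\begin{equation}
w(Z)=\SDet(1+Z)^{p/2-\rho}\,\SDet(1-Z)^{q/2-\rho}.
\label{weight}
\end{equation}
As in Sec.~\ref{sec:def}, we define it through the coordinates (\ref{sub}):
\begin{align}
D\mu_N={\rm const}&\times dY\,\Det(1+Y)^{p/2-\rho}\Det(1-Y)^{q/2-\rho}\nonumber\\
&\times dV\,\Det(1+V)^{-p/2-\rho_\F}\Det(1-V)^{-q/2-\rho_\F}\times\partial_\xi\,\Phi(\xi).
\label{prod}
\end{align}
Powers of determinants are taken with the principal logarithms of the eigenvalues. In classes $A$I and $A$II, $\Phi=\Det T_+^{b_+}\Det T_-^{b_-}$ with the exponents (\ref{bpm}). In the other classes,
\begin{equation}
\Phi=\Det T^{\,b},\qquad b=N/2-2\rho+\rho(n_\B).
\label{b}
\end{equation}

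Our main result is the following. \emph{Let $N\ge1$, and assume the condition in the last column of Table~\ref{tab}. Then the measure (\ref{prod}) has finite nonzero mass, so it can be normalized to unity, and}
\begin{equation}
\int d\Sigma\,\exp\half\la\psi,\Sigma\psi\ra=\int D\mu_N(Z)\,\exp\half\la\psi,Z\psi\ra
\qquad(\psi\in W).
\label{main}
\end{equation}
\emph{The integrals over $Y$ and $V$ converge absolutely. In the supersymmetric case $d=0$ (with $d_\pm=0$ in classes $A$I and $A$II) the identity holds for all $N$, $p$ and $q$.}

In class $A$I this is (\ref{coe}). If the condition is violated, one can enlarge $F$ by fermionic flavors until it holds, and set their sources to zero. Thus (\ref{main}) represents the left-hand side for all color and flavor numbers. The $D$III ensemble has two components, distinguished by the sign of the Pfaffian of $i\Sigma$. Adding one fermionic flavor and integrating (\ref{main}) over its sources inserts this sign, so the components can also be treated separately.

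The superspaces in Table~\ref{tab} are identified by the Cayley transform $g=(1+Z)(1-Z)^{-1}$. In classes $A$I and $A$II, $g\Lambda$ is the matrix $Q$. In class $A$III, $g$ is determined by its block in ${\rm Gl}(F_+)$. In classes $BD$I and $C$II we have $g^\sharp=g$, which describes ${\rm Gl}(F)/\Osp(F)$. In classes $D$III and $C$I we have $g^\sharp g=1$, which describes $\Osp(F)$.

A small example shows the three factors of (\ref{prod}) at work. Take class $BD$I with $N=p=1$, $n_\B=1$ and $n_\F=2$. With $x=\phi^2/2$ and $y=\chi_1\chi_2$, the left-hand side of (\ref{main}) is $e^x(1+y)$. On the right, $V=v1_2$ has the weight $(1+v)^{-2}(1-v)^{-1}$ on the imaginary axis, so the mean of $v$ is $1$. The weight of $Y$ is $(1+Y)^{1/2}$, and $b=3/2$. Up to a constant, the odd integral gives
\[
e^{xY}\big[\tfrac32+x(Y+v)+y(\tfrac32v+xvY+x)\big].
\]
After averaging over $v$ and multiplying by the weight of $Y$, this becomes $(1+y)\,\partial_Y[(1+Y)^{3/2}e^{xY}]$. Its integral over $-1<Y<1$ is proportional to $e^x(1+y)$, as required.

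\section{Spectral Determinants and Networks}
\label{sec:det}

Let $\Gamma:W'\to W$ be an even operator with $\Gamma^\sharp=\eta\Gamma$, whose Boson-Boson block has a numerical part of norm less than one. For $A=\Sigma$ or $A=Z$ we have the Gaussian integral
\begin{equation}
\SDet_W(1-\Gamma A)^{-1/2}=\int D(\psi,\psi')\,
\exp\Big(-\la\psi,\psi'\ra+\half\la\Gamma\psi',\psi'\ra+\half\la\psi,A\psi\ra\Big).
\label{gauss}
\end{equation}
Here $\psi'\in W'$ has commuting part $\phi'=(\kappa\otimes\tau_\B)^{-1}\bar\phi$, and the flat measure is normalized so that the integral is $1$ at $\Gamma=0$. This also fixes the square root. The bound (\ref{bound}) of the Appendix allows us to exchange (\ref{gauss}) with the integrals in (\ref{main}). Therefore
\begin{equation}
\int d\Sigma\,\SDet_W(1-\Gamma\Sigma)^{-1/2}=\int D\mu_N(Z)\,\SDet_W(1-\Gamma Z)^{-1/2}.
\label{detform}
\end{equation}
Since $\Gamma$ need not respect the color symmetry, its derivatives generate wave function and transport correlations as well as spectral ones.

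For spectral correlations, fix a member $\Sigma_0$ of the ensemble and take $\Gamma=\Sigma_0\zeta$. Here $\zeta=\zeta^\sharp$ acts on $F$ and commutes with $\Lambda$. The unitary matrix $\Sigma_0\Sigma$ is the Cartan embedding of the coset space, and (\ref{detform}) becomes
\[
\int d\Sigma\,\SDet_W(1-\zeta\Sigma_0\Sigma)^{-1/2}
=\int D\mu_N(Z)\,\SDet(1-\zeta Z)^{-p/2}\,\SDet(1+\zeta Z)^{-q/2}.
\]
For the COE, let $F_\pm$ be two copies of $\mathbb C^{n_\pm|n_\pm}$, paired with each other by the form. Take $\Sigma_0=\kappa$ and $\zeta={\rm diag}(e^{i\omega_+},e^{-i\omega_-})$. The diagonal matrix $\omega_\pm$ has bosonic entries $\theta_{\pm\alpha}$ and fermionic entries $\varphi_{\pm\alpha}$ in both copies, with ${\rm Im}\,\theta_{+\alpha}>0>{\rm Im}\,\theta_{-\beta}$. For every $N\ge1$ we obtain
\begin{multline}
\int dS\,\prod_{\alpha=1}^{n_+}\frac{\Det(1-e^{i\varphi_{+\alpha}}S)}{\Det(1-e^{i\theta_{+\alpha}}S)}
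\prod_{\beta=1}^{n_-}\frac{\Det(1-e^{-i\varphi_{-\beta}}S^\dagger)}{\Det(1-e^{-i\theta_{-\beta}}S^\dagger)}\\
=\int D\mu_N(Z)\,\SDet\big(1-\tilde z\,e^{i\omega_+}z\,e^{-i\omega_-}\big)^{-N/2}.
\label{ratio}
\end{multline}
This has the form of the exact unitary result of \cite{z96}, with $N$ replaced by $N/2$ and with $\tilde z=z^\sharp$.

As a check, take instead two fermionic flavors in each sector and no bosons. Then $z$ is a quaternion. The mean of $\Det(1-\lambda_+S)\Det(1-\lambda_-S^\dagger)$ equals the mean of $(1+\lambda_+\lambda_-x)^N$, where $x=|z|^2$ has the weight $x(1+x)^{-N-4}dx$. The linear term gives the known value $2N/(N+1)$ for the mean of $|\Tr S|^2$.

Next consider a finite graph. A vertex $j$ of degree $N_j\ge1$ carries an independent COE matrix $S_j$ of size $N_j$. The evolution operator is ${\cal U}=\Pi\bigoplus_jS_j$, where $\Pi$ exchanges the two ends of every edge. Multiply the identities (\ref{coe}) of all vertices, and apply (\ref{gauss}) with $\Gamma=\left(\begin{smallmatrix}0&\Pi\\ \Pi&0\end{smallmatrix}\right)\zeta$. The superdeterminant factors over the edges. Hence the generating function (\ref{ratio}), with ${\cal U}$ in place of $S$, equals
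\begin{equation}
\int\prod_jD\mu_{N_j}(Z_j)\prod_{{\rm edges}\ jk}\SDet(1-\zeta Z_j\zeta Z_k)^{-1/2}.
\label{network}
\end{equation}

To recognize the action, distribute the vertex weights $\SDet(1-Z_j^2)^{N_j/4}$ over the edges and use
\[
\half(Q_j+Q_k)=(1-Z_j)^{-1}(1-Z_jZ_k)(1-Z_k)^{-1}\Lambda .
\]
At $\zeta=1$ each edge then contributes
\[
\exp\Big(-\half\STr\ln\half(Q_j+Q_k)\Big).
\]
This is the familiar action of one ballistic channel between two chaotic cavities \cite{efetov,iwz}. Equation (\ref{network}) derives it with no large parameter, for arbitrary vertex degrees.

\section{Summary and Outlook}
\label{sec:sum}

The identity (\ref{main}) gives an exact color-flavor transformation for the seven circular ensembles on coset spaces. Together with the transformations for the three groups \cite{z96,z21}, it connects the circular ensemble of every symmetry class to the $\sigma$-model space of that class, with no massive modes. In the supersymmetric case it holds for all matrix sizes and chiral indices.

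The conditions of Table~\ref{tab} are sufficient, and we do not claim that they are sharp for unbalanced flavors. We have also not studied continuum limits of (\ref{network}). The analogous networks of classes $A$II and $D$III and of the chiral classes are natural candidates for such a study, since their $\sigma$ models admit topological terms.

\appendix
\section*{Appendix}

We prove (\ref{main}) by showing that both sides solve one differential equation, whose $K$-invariant solution is unique up to a factor. Write $M_A=\half\la\psi,A\psi\ra$, and denote the left-hand side of (\ref{main}) by $\Omega(\psi)$.

To control boundary terms we deform the weight. In the exponents of (\ref{weight}), (\ref{prod}), (\ref{bpm}) and (\ref{b}), replace $N,p,q$ by $s$, $(s+\nu)/2$, $(s-\nu)/2$. Call the resulting weight $w_s$. Let $I_s(\psi)$ be the integral of $e^{M_Z}$ against the resulting product measure (\ref{prod}), without the normalization constant. The sources always have $N$ colors. We must show that $I_N=I_N(0)\,\Omega$ and $I_N(0)\ne0$.

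\subsection*{1. Change of variables}

We claim that for all sufficiently large real $s$,
\begin{equation}
I_s(\psi)=\int D(Z)\,w_s(Z)\,e^{M_Z},
\label{flat}
\end{equation}
and that this flat integral may be integrated by parts without boundary terms.

Expand $w_s$ in the odd entries of $Z$. Each coefficient is the numerical part of $w_s$ times a polynomial in the entries of $(1\pm Z_{\B\B})^{-1}$ and $(1\pm Z_{\F\F})^{-1}$, of degree bounded independently of $s$. The matrices $(1\pm Z_{\F\F})^{-1}$ are contractions, and
\[
|\Det(1\pm Z_{\F\F})|^2=\Det(1-Z_{\F\F}^2)\ge1+\|Z_{\F\F}\|^2 .
\]
Moreover, $e^{M_Z}$ is a polynomial in $Z_{\F\F}$. Given $k$, it follows that for large $s$ the integrand, extended by zero outside $Z_{\B\B}^2<1$, is of class $C^k$. It decays like $\|Z_{\F\F}\|^{-k}$ together with its first $k$ derivatives. This justifies partial integration and Berezin's change-of-variables formula \cite{berezin}.

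The substitution (\ref{sub}) respects the constraints on $Z$. Indeed, if $X\in\cZ$, then $AXA\in\cZ$ whenever $A\in\cZ$, and also whenever $A=A^\sharp$ commutes with $\Lambda$. The matrices ${\rm diag}(1,R)$ and ${\rm diag}(T^{1/2},1)$ are of the second kind. Since $R(1\pm V)^{-1}R=1\mp V$, the Schur complement of $1\pm V$ in $1\pm Z$ is
\[
1\pm\big(T^{1/2}YT^{1/2}-\xi V\tilde\xi\big)-\xi(1\mp V)\tilde\xi=T^{1/2}(1\pm Y)T^{1/2}.
\]
Therefore
\begin{equation}
\SDet(1\pm Z)=\Det T\,\Det(1\pm Y)/\Det(1\pm V).
\label{schur}
\end{equation}

The substitution is triangular, so its Berezinian is a product of two factors. The first comes from $\xi\mapsto\xi R$ at fixed $V$. For $K=\rO(N)$ or $\Sp(N)$, $\xi$ is an unconstrained $n_\B\times n_\F$ matrix, and the factor is $\Det R^{-n_\B}$. For $K=\rU(N)$ the two blocks of $R$ have equal determinants, and the factor is $\Det R^{-n_\B/2}$. In every case it equals $\Det(1-V^2)^{-\rho-\rho_\F}$.

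The second factor comes from $Y\mapsto T^{1/2}YT^{1/2}$ at fixed $\xi$ and $V$. In classes $A$I and $A$II, $Y$ is determined by an $n_{\B+}\times n_{\B-}$ block, and the factor is $\Det T_+^{n_{\B-}/2}\Det T_-^{n_{\B+}/2}$. In the other classes $Y$ is determined by a symmetric, skew or unconstrained square matrix, and the factor is $\Det T^{\rho(n_\B)}$.

Combining these factors with (\ref{schur}) gives (\ref{prod}) and proves (\ref{flat}). Both substitutions are made at fixed $V$. This also proves the remark on large $N$ in Sec.~\ref{sec:def}.

\subsection*{2. Convergence}

We claim that $I_s$ converges absolutely for ${\rm Re}\,s\ge N$. The main point is the growth of $e^{M_Z}$ in $V$. With $\chi'=\tilde\xi\phi$ we have
\[
M_Z=\half\la\phi,T^{1/2}YT^{1/2}\phi\ra+\half\la\chi,V\chi+R\chi'\ra+\half\la R\chi-V\chi',\chi'\ra .
\]
Regard $\chi'\in W'$ for the moment as a set of independent anticommuting variables. The last two terms are then a quadratic form $\half\Theta^{\rm T}{\cal G}\Theta$ in the $2Nn_\F$ variables $\Theta=(\chi,\chi')$. Its skew matrix ${\cal G}$ is an orthogonal matrix times $\left(\begin{smallmatrix}V&R\\ R&-V\end{smallmatrix}\right)$. From $V^\dagger=-V$ and $R^2=1-V^2$ we get
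\[
1+{\cal G}^\dagger{\cal G}=2\begin{pmatrix}R&0\\0&R\end{pmatrix}\begin{pmatrix}R&-V\\V&R\end{pmatrix}.
\]
The last matrix has determinant $1$, because $R+VR^{-1}V=R^{-1}$. Hence $\Det(1+{\cal G}^\dagger{\cal G})=4^{Nn_\F}\Det(1-V^2)^N$, where the determinant on the right is taken in flavor space.

The squared moduli of the coefficients of $\exp\half\Theta^{\rm T}{\cal G}\Theta$ sum to $\Det(1+{\cal G}^\dagger{\cal G})^{1/2}$, as one sees by bringing ${\cal G}$ to $2\times2$ block form with a unitary congruence. Now restore $\chi'=\tilde\xi\phi$ and use $\|Y\|<1$. Every coefficient of $e^{M_Z}$ in the odd variables $\xi,\chi$ is then bounded by
\begin{equation}
c\,(1+|\phi|)^k\,e^{|\phi|^2/2}\,\Det(1-V^2)^{N/4},
\label{bound}
\end{equation}
with constants $c,k$ independent of $\phi$, $Y$ and $V$.

The modulus of the $V$-weight in (\ref{prod}) is at most $\Det(1-V^2)^{-{\rm Re}\,s/4-\rho_\F}$, times a factor that is locally bounded in $s$. So the $V$-integral is dominated by $\int dV\Det(1-V^2)^{-\rho_\F}$. This is finite: it is the invariant volume of a compact symmetric space, written in the Cayley chart \cite{hua}.

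By Table~\ref{tab}, the exponents $p/2-\rho$ and $q/2-\rho$ of the $Y$-weight are nonnegative, except in class $BD$I. In that class they are at least $-1/2$, and $Y$ is real symmetric in a suitable unitary basis. The singularities $(1\pm y)^{-1/2}$ in its eigenvalues $y$ are integrable. Raising ${\rm Re}\,s$ only increases these exponents. This proves the claim.

The bounds are locally uniform in $s$ and $\phi$. Thus $I_s$ is entire in $\phi$, and its Taylor coefficients are holomorphic for ${\rm Re}\,s>N$ and continuous up to $s=N$.

\subsection*{3. Normalization}

We claim that each of the three factors of $I_N(0)$ is nonzero. The $Y$-factor is positive.

For the other two we use the cone ${\cal K}$ of positive Hermitian matrices $P$ on the fermionic part of $F$ with $P^\sharp=P$ and $P\Lambda=\Lambda P$. In a suitable unitary basis, its elements are real symmetric if $\tau_\F$ is symmetric, and quaternion Hermitian if $\tau_\F$ is skew. The exception is class $A$III, where they are complex Hermitian with every eigenvalue repeated. In classes $A$I and $A$II, ${\cal K}$ is a product of two cones, one for each of $F_\pm$.

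For a single cone, realized by $n\times n$ complex matrices, Gindikin's formula \cite[Ch.~VII]{fkor} states that
\begin{equation}
\Det A^{-b}=c_b\int_{\cal K}dP\,\Det P^{\,b-r}\,e^{-\Tr PA},\qquad c_b>0 ,
\label{gind}
\end{equation}
for $A$ in the complex span of ${\cal K}$ with real part in ${\cal K}$. In the real, quaternion and complex cases respectively,
\[
r=\frac{n+1}2,\quad\frac{n-1}2,\quad\frac n4,
\qquad\text{and one needs}\qquad
b>\frac{n-1}2,\quad\frac n2-1,\quad\frac n4-\frac12 .
\]

Consider the odd factor. We have $\Det T=\Det(1-\tilde\xi\xi)^{-1}$. In classes $A$I and $A$II the same relation connects the block $\pm$ of $T$ with the block $\mp$ of $1-\tilde\xi\xi$. There $b_\pm\ge n_{\F\mp}/2$. In the other classes Table~\ref{tab} gives $2N>d$ for $A$III and $N>d$ otherwise, while
\[
b=\frac{2N-d+n_\F}4,\quad\frac{N-d+n_\F-1}2,\quad\frac{N-d+n_\F+1}2
\qquad\text{for }K=\rU(N),\ \rO(N),\ \Sp(N).
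\]
So (\ref{gind}) applies in every class, and it extends to $A=1-\tilde\xi\xi$ by Taylor expansion. It expresses $\int\partial_\xi\,\Phi$ as an average of $\int\partial_\xi\,e^{\Tr P\tilde\xi\xi}$ with a positive weight on ${\cal K}$.

The substitution $\xi\mapsto\xi P^{-1/2}$, $\tilde\xi\mapsto P^{-1/2}\tilde\xi$ respects the constraints and has a positive Berezinian. Hence $\int\partial_\xi\,e^{\Tr P\tilde\xi\xi}$ is a positive multiple of $\int\partial_\xi\,e^{\Tr\tilde\xi\xi}$. The latter is nonzero, because the supertrace form is nondegenerate on the odd part of $\cZ$. Thus the odd factor does not vanish.

The $V$-factor is positive if $p=q$. If $p\ne q$, the class is chiral. Then $V=iH$ with $H$ in the real span of ${\cal K}$, and $r=\rho_\F$. By (\ref{gind}), $\Det(1+iH)^{-p/2-\rho_\F}$ is a positive multiple of the Fourier transform of the function $e^{-\Tr P}\Det P^{p/2}$ on ${\cal K}$, and similarly for $q$. By Plancherel's theorem, the $V$-factor is a positive multiple of
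\[
\int_{\cal K}dP\,e^{-2\Tr P}\Det P^{N/2}>0 .
\]
This proves $I_N(0)\ne0$.

\subsection*{4. Ward identities}

For $X\in\cZ$, let $\Delta_X$ be the second-order operator with constant coefficients defined by
\[
\Delta_X\,e^{\la\psi,\psi'\ra}=\half\la X\psi',\psi'\ra\,e^{\la\psi,\psi'\ra}\qquad(\psi'\in W').
\]
If $A:W\to W'$ satisfies $A^\sharp=\eta A$, then $M_A(\psi+\delta)=M_A(\psi)+\la\delta,A\psi\ra+M_A(\delta)$. Differentiating in $\delta$ at $\delta=0$ gives
\begin{equation}
\Delta_X\,e^{M_A}=(M_{AXA}+\Delta_XM_A)\,e^{M_A},\qquad
\Delta_XM_A=\half\STr_W(XA).
\label{lap}
\end{equation}
The second relation is linear in $A$. By polarization it suffices to check it for $A\psi=u\la\psi,u\ra$, where both sides equal $\half\la Xu,u\ra$. We put
\[
L_X=\Delta_X-M_X-\tfrac\nu2\STr X .
\]

On the color side, $\Sigma X\Sigma=X$ and $\STr_W(X\Sigma)=\nu\STr X$. Thus $L_Xe^{M_\Sigma}=0$ for each $\Sigma$, and so
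\begin{equation}
L_X\,\Omega=0 .
\label{wardc}
\end{equation}

On the flavor side, $\STr_W(XZ)=N\STr(XZ)$. Let $\partial_v$ be the derivative along the vector field $v(Z)=X-ZXZ$ on $\cZ$. Then (\ref{lap}) gives
\begin{equation}
L_X\,e^{M_Z}=\Big(-\partial_v+\tfrac N2\STr XZ-\tfrac\nu2\STr X\Big)e^{M_Z}.
\label{LZ}
\end{equation}
To integrate by parts we need the divergence of $w_sv$. By cyclicity of the supertrace,
\[
\partial_v\ln\SDet(1\pm Z)=\pm\STr X(1-Z^2)(1\pm Z)^{-1}=\pm\STr X-\STr XZ .
\]
The divergence of $v$ is minus the supertrace of the map $Z'\mapsto EZ'+Z'E^\sharp$ on $\cZ$, where $E=ZX$. The bilinear form identifies this map with the natural action of $E$ on a space of two-index tensors.
\begin{itemize}
\item For $K=\rO(N)$ it is the graded symmetric square of $F$, and the supertrace is $(d+1)\STr E$.
\item For $K=\Sp(N)$ it is the graded exterior square, and the supertrace is $(d-1)\STr E$.
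\item For $K=\rU(N)$ it is $F_+\otimes F_-$, and the supertrace is $d_-\STr E_++d_+\STr E_-$. The blocks $E_\pm$ have equal supertraces, by cyclicity and $(ZX)^\sharp=XZ$. So the result is $\frac d2\STr E$.
\end{itemize}
In all cases ${\rm div}\,v=-2\rho\STr XZ$. The terms in $\rho$ therefore cancel, leaving
\[
{\rm div}(w_sv)=w_s\Big(\tfrac\nu2\STr X-\tfrac s2\STr XZ\Big).
\]
Insert (\ref{LZ}) into (\ref{flat}), integrate by parts, and use $\Delta_XM_Z=\frac N2\STr XZ$. For large $s$ we obtain
\begin{equation}
L_XI_s=\Big(1-\frac sN\Big)\int D(Z)\,w_s\,(\Delta_XM_Z)\,e^{M_Z}.
\label{wardf}
\end{equation}

\subsection*{5. Continuation and uniqueness}

We cannot simply put $s=N$ in (\ref{wardf}), because the extra factor $\Delta_XM_Z$ may spoil convergence. We first contract the identity over $X$.

Give the polynomials in $\phi,\chi$ the Fock inner product, for which multiplication by a variable is adjoint to differentiation by that variable. This product is positive definite and $K$-invariant. Let $m_1,\dots,m_\ell$ be an orthonormal basis of the $K$-invariant quadratic polynomials, each of definite parity.

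The adjoint $m_j^\dagger$ is an invariant second-order operator with constant coefficients. Its symbol is an invariant quadratic form on $W'$. Hence $m_j^\dagger=\Delta_X$ for some $X\in\cZ$. If $m_j$ is odd, this statement holds after multiplication by an odd parameter, which we then remove from the identities. The corresponding operator $L_X$ becomes $m_j^\dagger-h_j$, where $h_j$ is a polynomial of degree at most two. Define
\[
{\cal L}=\sum_jm_jm_j^\dagger-\sum_jm_jh_j .
\]
The first sum preserves the degree in $\psi$, and the second strictly raises it. By (\ref{wardc}), ${\cal L}\,\Omega=0$.

Orthonormality gives $\sum_jm_j(m_j^\dagger M_Z)=M_Z$. Also $M_Ze^{M_Z}={\cal E}e^{M_Z}$, where ${\cal E}$ multiplies a homogeneous polynomial in $\psi$ by half its degree. The number of odd entries of $Z$ is even in every class, so the $m_j$ commute with the Berezin integral. Multiplying (\ref{wardf}) by $m_j$ and summing therefore gives
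\[
{\cal L}I_s=(1-s/N)\,{\cal E}I_s
\]
for large $s$. In each degree, this relation involves only finitely many Taylor coefficients of $I_s$. By part 2 it extends to ${\rm Re}\,s>N$ by analyticity, and to $s=N$ by continuity. Thus ${\cal L}I_N=0$.

Now let $f=I_N-I_N(0)\,\Omega$. This function is $K$-invariant and satisfies ${\cal L}f=0$ and $f(0)=0$. Suppose that $f\ne0$, and let $f_k$ be its nonzero homogeneous part of lowest degree, so that $k>0$. The part of degree $k$ of ${\cal L}f=0$ reads $\sum_jm_jm_j^\dagger f_k=0$. Taking the inner product with $f_k$ shows that $m_j^\dagger f_k=0$ for all $j$.

By Weyl's first fundamental theorem \cite{weyl}, every invariant tensor of $\rU(N)$, $\rO(N)$ or $\Sp(N)$, in the defining representation and its dual, is a linear combination of products of pair contractions. The polynomials in $\phi,\chi$ form a quotient of the tensor algebra, and invariants lift to it by averaging over $K$. Hence $f_k=\sum_jm_jg_j$ for some polynomials $g_j$. But then
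\[
\|f_k\|^2=\sum_j(g_j,m_j^\dagger f_k)=0,
\]
which is a contradiction. Therefore $I_N=I_N(0)\,\Omega$. Dividing by $I_N(0)$, which is nonzero by part 3, gives (\ref{main}). (q.e.d.)

\end{document}
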